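# Equitable 2-partitions of hypercubes: divisibility suffices beyond a polynomial threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study which matrices $\begin{pmatrix}a&b\\c&d\end{pmatrix}$ are quotient matrices of equitable partitions of a hypercube. We prove that the obvious necessary conditions are sufficient when $b\ge Kc^9$, with $K$ an absolute constant. The previous general threshold was exponential in $c$. For every admissible pair $b\ge c$ we determine the largest possible value of $c-a$ up to a logarithmic factor, and up to a constant factor when $c\le (b+c)/\log(b+c)$. Over every finite field we construct orthogonal arrays that attain the Bierbrauer–Friedman bound and whose density has any prescribed numerator. We also prove a $q$-ary correlation-immunity bound.

## 1. Introduction

Let $b,c\ge1$. A set $C$ of vertices of the Hamming graph $H(n,q)$ is a **$(b,c)$-set** if every vertex of $C$ has exactly $b$ neighbours outside $C$, and every vertex outside $C$ has exactly $c$ neighbours in $C$. Equivalently, $C$ and its complement form an equitable partition with quotient matrix
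$$\begin{pmatrix}a&b\\c&d\end{pmatrix},\qquad a+b=c+d=(q-1)n .$$
These objects are also called perfect 2-colourings, or completely regular codes of covering radius 1. We write $Q_n=H(n,2)$.

The following facts are standard [1]. A $(b,c)$-set has density $c/(b+c)$ and is an orthogonal array of strength $(b+c)/q-1$. Adding dummy coordinates gives a $(b,c)$-set in every larger dimension. Classifying the quotient matrices therefore means finding the least possible $n$ for each pair $b\ge c$, or equivalently
$$\tau_q(b,c)=\max\,(c-a)=b+c-(q-1)n_{\min}.$$
Here $a-c$ is the nontrivial eigenvalue of the quotient matrix.

Clearly $\tau_q(b,c)\le c$. The sets with $a=0$ are exactly the orthogonal arrays that attain the Bierbrauer–Friedman bound [2, 7] for strength $\sigma$ (see [10]):
$$|C|\ge q^n\Big(1-\frac{(q-1)n}{q(\sigma+1)}\Big).\tag{1}$$

### Previous results

The binary theory is due mainly to Fon-Der-Flaass [4, 5, 6]. Some hypercube has a $(b,c)$-set if and only if $(b+c)/\gcd(b,c)$ is a power of 2. We call such pairs **admissible**.

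On the negative side, his correlation-immunity bound [5] says that $\tau_2(b,c)\le(b+c)/4$ when $b\ne c$. Krotov and Vorob'ev [11] found a further restriction in the case of equality. Krotov [9] developed a nonexistence test based on interweight distributions, and checked that it recovers the correlation-immunity bound for $n\le100$. The classification is complete for $n<24$; see [11].

On the positive side, unions of cosets of a Hamming code give $\tau_2\ge\gcd(b,c)$. The doubling construction of [4] replaces $(b,c)$ by $(2b+c,c)$, and it increases $c-a$ when $C$ can be partitioned into faces. For general parameters the available partition is a perfect matching, and each doubling then increases $c-a$ by one. For coprime $b,c$ this gives:

- $\tau_2=c$ once $b$ is exponentially large in $c$;
- otherwise, a lower bound on $\tau_2$ of order at most $\log(b+c)$.

Larger faces give more for special parameters. I know of no better results valid for all $c$.

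For $q>2$, the first arrays attaining (1) whose size is not a prime power were found by computer by Goryainov and Krotov [8], with $q=3$. Krotov, Özbudak and Potapov [10] state the existence of such arrays for $q\ge4$ as an open problem.

### New results

**Theorem A.** *There is an absolute constant $K$ with the following property. Let $g=\gcd(b,c)$ and suppose that $b/g\ge K(c/g)^9$. Then $Q_n$ has a $(b,c)$-set if and only if $n\ge b$ and $(b+c)/g$ is a power of 2.*

In this range the classification is thus complete, and no further test, including that of [9], can exclude a matrix. The proof also shows that whenever $2^j\ge Kc^9$, the least size of a binary orthogonal array of length $n=2^j-c$ and strength $2^{j-1}-1$ is exactly $c\,2^{n-j}$.

**Theorem B.** *Let $q$ be a prime power, $b\ge c\ge 1$ and $b+c=q^j$. Then*
$$\tau_q(b,c)\ge\min\Big\{\frac{c}{9q^3},\ \frac{b+c}{q^9(j+3)}\Big\}.$$
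*If $q=2$, $j\ge3$ and $b\le3c$, then $\tau_2(b,c)>(b+c)/(8j)$.*

Since $\tau_q(gb,gc)\ge g\,\tau_q(b,c)$, this covers every admissible binary pair. For dense sets it replaces the order $\log(b+c)$ by $(b+c)/\log(b+c)$, which is within a logarithmic factor of the correlation-immunity bound.

**Theorem C.** *Let $q$ be a prime power and $u$ a positive integer. For all sufficiently large $m$ there is a $q$-ary orthogonal array that attains (1) and has density $|C|/q^n=u/q^m$.*

This solves the problem from [10] for every prime power $q$.

Finally, let $\kappa_q$ be the supremum of $(\sigma+1)/n$ over all orthogonal arrays $C\subseteq H(n,q)$ of strength $\sigma$, without repeated words, such that $q^{n-1}\nmid|C|$. By [5], $\kappa_2=2/3$. It was conjectured in [1] that $\kappa_q\le q/(q+1)$. Goryainov and Krotov [8] disproved this for $q=3$ and left open the problem of finding an upper bound.

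**Theorem D.** *For every integer $q\ge2$ we have $\kappa_q\le1-4(q-1)/q^4$. For every prime power $q\ge3$ we have $\kappa_q\ge 2q/(2q+1)>q/(q+1)$.*

## 2. A convolution formulation

Below, $G$ is a finite vector space over $\mathbb F_q$. We write
$$(T*f)(x)=\sum_vT(v)f(x-v),\qquad T(A)=\sum_{v\in A}T(v).$$
The indicator of a point $v$ is $\delta_v$, that of a set $A$ is $1_A$, and that of a statement $P$ is $[P]$. A function $T$ is **invariant** if $T(\lambda v)=T(v)$ for all $\lambda\in\mathbb F_q^*$.

A **solution of type $(N,c,t)$** is a pair of functions $T,f:G\to\mathbb Z_{\ge0}$ such that $T$ is invariant and
$$T(G)=N,\qquad T(0)=t,\qquad T*f\equiv c .$$
It is **Boolean** if $f$ takes only the values 0 and 1. Multiplying $T$ by $g$ multiplies the type by $g$. Boolean solutions with $t=c$ are weak tilings in the sense of Lev and Matolcsi [12].

The first lemma is the usual covering argument.

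**Lemma 1.** *Let $0<c<N$ and $t\ge0$. A Boolean solution of type $(N,c,t)$ exists if and only if $H(n,q)$ has an $(N-c,c)$-set with $(q-1)n=N-t$.*

*Proof.* List representatives $v_1,\dots,v_n$ of the one-dimensional subspaces of $G$, repeating each $v$ exactly $T(v)$ times. Put $C=\{x\in\mathbb F_q^n:f(\sum x_iv_i)=1\}$. The equation $T*f\equiv c$ says that each $x$ has $c-t\,1_C(x)$ neighbours in $C$. Conversely, take $f=1_C$, and let $T$ be $t\delta_0$ plus the indicator of the vectors of weight one. ∎

**Lemma 2.** *Let $(T,f)$ be a solution of type $(N,c,t)$ with $c>0$.*

*(a) If $f\le Q$, where $Q$ is a power of $q$, then there is a Boolean solution of type $(QN,c,t)$.*

*(b) If $t\ge c$, then $t=c$ and the solution is Boolean.*

*Proof.* (a) Let $Z$ be a space of order $Q$, and choose subsets $Z_x\subseteq Z$ with $|Z_x|=f(x)$. On $G\times Z$ take $T'(v,z)=T(v)$ and $f'(x,z)=[z\in Z_x]$.

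(b) We have $tf\le T*f=c$, and $f$ is not identically zero. ∎

The next lemma turns weight that $T$ places on certain subspaces into weight at the origin.

**Lemma 3.** *Let $T:G\to\mathbb Z_{\ge0}$ be invariant with $T(G)=N$. Let $P$ be a power of $q$, let $c\ge1$ be an integer, and let $A_s=p_s+L_s$ $(1\le s\le k)$ be cosets of subspaces $L_s$. Suppose that*

1. *every value of every function $T*1_{A_s}$ is divisible by $P$;*
2. *$\sum_sT*1_{A_s}\equiv Pc$;*
3. *$T(L_s)=Pc$ for every $s$, and $T(0)\ge c$.*

*Then there is a Boolean solution of type $\big((q-1)N,(q-1)c,(q-1)c\big)$.*

*Proof.* Write $T=\sum_{i=1}^N\delta_{v_i}$ with $v_1=\dots=v_c=0$. Let $Z$ be a space of order $P$.

Fix $s$. By condition 1, $P$ divides $T(D)$ for every coset $D$ of $L_s$. We can therefore assign labels $z_{i,s}\in Z$ so that, for each such $D$, the indices $i$ with $v_i\in D$ receive every label exactly $T(D)/P$ times. By condition 3 we can arrange that $z_{i,s}=0$ for $i\le c$.

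Put $z_i=(z_{i,1},\dots,z_{i,k})$. On $G\times Z^k$ define
$$T'=\sum_{\lambda\in\mathbb F_q^*}\sum_{i=1}^N\delta_{\lambda(v_i,z_i)},\qquad f'(x,y)=\sum_s[x\in A_s,\ y_s=0].$$
For fixed $\lambda$ and $s$, the number of $i$ with $x-\lambda v_i\in A_s$ and $\lambda z_{i,s}=y_s$ is
$$T\big(\lambda^{-1}(x-A_s)\big)/P=(T*1_{A_s})(x)/P .$$
By condition 2, $T'*f'\equiv(q-1)c$. Also $T'(0)\ge(q-1)c$, so Lemma 2(b) applies. ∎

## 3. Rounding along a forest: proof of Theorem B

We round a fractional solution to an integer one by giving each edge of a forest its own new variable. The idea of multiplying the coordinates and attaching a variable to each edge or face comes from [4, 6], where the variables are single bits and the faces are disjoint. Here the edges overlap, which lets fractional parts travel along the forest and cancel.

**Lemma 4.** *Let $S\subseteq G$ contain $0$ and be closed under scalar multiplication. Let $M$ be a power of $q$, and let $\varphi:G\to\frac1M\mathbb Z$ satisfy $1_S*\varphi\equiv c/M$. Let $\mathcal F$ be a forest on the vertex set $G$ all of whose edges $xy$ have $x-y\in S$. Suppose that $\varphi$ has an integer sum on each component of $\mathcal F$.*

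*Then there are a space $W$, an invariant function $T:G\times W\to\mathbb Z_{\ge0}$ and a function $f:G\times W\to\mathbb Z$ with*
$$T(G\times W)=M|S|,\qquad T(0)=M,\qquad T*f\equiv c,$$
$$|f(x,w)-\varphi(x)|\le\deg_{\mathcal F}x .$$
*The last inequality is strict when $\deg_{\mathcal F}x>0$.*

*Proof.* Let $E$ be the edge set of $\mathcal F$. Orient each edge $e=x_ey_e$ and put $\sigma_e=\delta_{x_e}-\delta_{y_e}$.

There are numbers $\beta_e\in[0,1)\cap\frac1M\mathbb Z$ such that $\varphi-\sum_e\beta_e\sigma_e$ is integer-valued. To find them, remove leaves one at a time, choosing $\beta_e$ on the pendant edge to make the value at the leaf an integer. The value at the last vertex of each component is then an integer, by the hypothesis on component sums.

Let $\Theta$ be a space of order $M$. Choose $B_e\subseteq\Theta$ with $|B_e|=M\beta_e$, and put $g_e=1_{B_e}-\beta_e$. Then $g_e$ has sum zero and $|g_e|<1$. Let $W=\Theta^E$ and
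$$f(x,w)=\varphi(x)+\sum_e\sigma_e(x)g_e(w_e).$$
This function is integer-valued and satisfies the stated estimate.

Let $v_1,\dots,v_n$ represent the one-dimensional subspaces contained in $S$. For $z\in\Theta$ define $w^i(z)\in W$ by
$$w^i(z)_e=\begin{cases}0&\text{if }x_e-y_e\in\mathbb F_qv_i,\\ z&\text{otherwise.}\end{cases}$$
Put
$$T=M\delta_0+\sum_{i=1}^n\sum_{z\in\Theta}\sum_{\lambda\in\mathbb F_q^*}\delta_{\lambda(v_i,w^i(z))}.$$
Then $T$ is invariant, its total is $M|S|$, and $T(0)=M$. Its convolution with $\varphi$ is $M(1_S*\varphi)=c$.

It remains to show that $T$ annihilates each term $\sigma_e(x)g_e(w_e)$. Let $v_i$ be the direction of $e$. Every other direction contributes zero, because $\sum_zg_e(w_e-\lambda z)=0$ for $\lambda\ne0$. Direction $i$ and the term $M\delta_0$ together contribute
$$Mg_e(w_e)\sum_{\lambda\in\mathbb F_q}\sigma_e(x-\lambda v_i).$$
This is zero, since a line in direction $v_i$ contains both ends of $e$ or neither. ∎

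### The dense binary case

**Proposition 5.** *Let $q=2$ and $j\ge3$, and let $R$ be the least power of 2 with $R\ge j-1$. For every integer $c$ with $2^{j-2}\le c\le2^{j-1}$ there is a Boolean solution of type $(2^j,c,2^{j-2}/R)$.*

*Proof.* Put $M=2^{j-2}/R$, $G=\mathbb F_2^{R-1}$ and $S=\{0,e_1,\dots,e_{R-1}\}$. Each of the $R$ cosets $H$ of the Hamming code satisfies $1_S*1_H\equiv1$.

Since $R\le c/M\le2R$, we can assign to the cosets values in $[1,2]\cap\frac1M\mathbb Z$ with sum $c/M$. The resulting function $\varphi$ satisfies $1_S*\varphi\equiv c/M$. Its sum over $G$ is $c\,2^{R-1}/(MR)=c\,2^{R+1-j}$, an integer.

Apply Lemma 4 to a Hamiltonian path of $Q_{R-1}$. Then $-1<f<4$, so $f$ takes values in $\{0,1,2,3\}$. Now apply Lemma 2(a) with $Q=4$. ∎

Since $R<2j$, Lemma 1 gives the last assertion of Theorem B. For example, $Q_{496}$ has a $(512-c,c)$-set for every $c$ from 128 to 256.

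### The general case

To handle small densities, we confine the forest to a union of $3q$ perfect codes whose components are very large.

**Parameters.** Let $N=q^j$ and $c\le N/2$. Let $R$ be the least power of $q$ with $R\ge j+3$, so that $R<q(j+3)$. Put
$$\mu=\min\Big\{\frac c{9q^2},\ \frac N{q^7R}\Big\}.$$
It suffices to find a Boolean solution of type $(N,c,t)$ with $t\ge\mu/q$.

If $\mu<1$, take $T\equiv1$ on $\mathbb F_q^j$ and let $f$ be the indicator of $c$ points. This has $t=1$. Otherwise, let $M$ be the largest power of $q$ with $M\le\mu$, and put $Q=N/(q^2RM)\ge q^5$. We construct a solution with $t=M$.

**The base graph.** Let $F=\mathbb F_R$, with primitive element $\omega$. Define a bijection $\ell:F\to\mathbb Z/R$ by $\ell(\omega^i)=i$ for $0\le i\le R-2$ and $\ell(0)=R-1$. Let
$$G=\mathbb F_q\times F\times F\times\mathbb F_q^F,$$
where the last factor has basis $(e_u)_{u\in F}$. Let $S$ consist of the vectors
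$$(0,u,0,\varepsilon e_0)\quad\text{and}\quad(d,0,du,\varepsilon e_u),\qquad u\in F,\ \varepsilon\in\mathbb F_q,\ d\in\mathbb F_q^* .$$
Then $S$ contains $0$, is closed under scalar multiplication, and has $q^2R$ elements.

Give the point $(s,y,z,\xi)\in G$ the label
$$\Big(s,\ \ell(y)+\ell(z),\ \sum_u\xi_u\Big)\in\mathbb F_q\times\mathbb Z/R\times\mathbb F_q .$$
For each $x\in G$, the set $x+S$ contains every label exactly once. Indeed, the three components of the desired label determine successively the first coordinate of the step, then $u$, then $\varepsilon$. So each of the $q^2R$ label classes $H$ satisfies $1_S*1_H\equiv1$.

Call the first two components of a label its *kind*. Let $B$ be the set of points of kind $(0,0)$, $(1,0)$ or $(0,1)$. It is a union of $3q$ label classes. Hence the graph $\Gamma$ on $B$ that joins distinct points whose difference lies in $S$ is regular of degree $\Delta=3q-1$. Let $H_0\subseteq B$ be the class with label $(0,0,0)$.

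**Claim.** *For every component $X$ of $\Gamma$, the number $|X\cap H_0|$ is divisible by $M$.*

The component contains a point of kind $(0,0)$. Let $z$ be its third coordinate, and define $z^+$ by $\ell(z^+)=\ell(z)+1$. Take the following three steps:

1. add $(1,0,0,0)$, reaching kind $(1,0)$;
2. add $(-1,0,z^+-z,0)$, reaching kind $(0,1)$;
3. change the second coordinate $y$ so that $\ell(y)$ decreases by one.

This is a walk in $\Gamma$. It ends at a point of kind $(0,0)$ with third coordinate $z^+$. By repeating it we run through all $z\in F$. Thus $X$ contains an edge with difference $(-1,0,-u,0)$ for every $u$ in
$$U=\{\omega^i-\omega^{i+1}:0\le i\le R-3\},\qquad|U|=R-2 .$$

Traversing that edge and then adding $(1,0,u,\varepsilon e_u)$ is a walk in $\Gamma$ whose net effect is to add $(0,0,0,\varepsilon e_u)$. Translation by this vector is an automorphism of $\Gamma$, so it maps $X$ to itself.

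It follows that $X\cap H_0$ is preserved by all translations $(0,0,0,\xi)$ in which $\xi$ is supported on $U$ and has sum zero. They form a group of order $q^{R-3}$. Since $M\le q^j\le q^{R-3}$, the claim follows.

**Rounding.** As $c/M\ge9q^2>3q\Delta$, we can write
$$c/M=3q\Delta+h+\beta,\qquad h\in\mathbb Z_{\ge0},\quad\beta\in[0,1)\cap\tfrac1M\mathbb Z .$$
Let $\psi$ be a sum of $h$ indicators of label classes, using the classes as evenly as possible. Since $h\le N/(2M)=Q|S|/2$, we have $\psi\le\lceil Q/2\rceil$. The function
$$\varphi=\Delta1_B+\beta1_{H_0}+\psi$$
satisfies $1_S*\varphi\equiv c/M$.

Let $\mathcal F$ consist of a spanning tree of each component of $\Gamma$, with the points outside $B$ isolated. By the claim, Lemma 4 applies. The resulting integer-valued function satisfies
$$0\le f\le2\Delta+\lceil Q/2\rceil\le Q,$$
where the last inequality uses $Q\ge q^5$. Lemma 2(a) now gives a Boolean solution of type $(QM|S|,c,M)=(N,c,M)$. This proves Theorem B. ∎

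## 4. Removing all internal edges: proof of Theorem A

In this section $q=2$. The conditions in Theorem A are necessary because $a=n-b\ge0$ and $|C|=2^nc/(b+c)$ is an integer. Sufficiency will follow from the next statement.

**Proposition 6.** *There is an absolute constant $K$ such that, for every $c\ge1$, there is a Boolean solution of type $(N,c,c)$ in which $N$ is a power of 2 and $N\le Kc^9$.*

To deduce Theorem A, apply this with $c/g$ in place of $c$. Use Lemma 2(a) to increase $N$ to $(b+c)/g$, and multiply $T$ by $g$. Lemma 1 gives a $(b,c)$-set in $Q_b$, and hence in $Q_n$ for all $n\ge b$.

### Bounded $c$

For the finitely many values $c<512^2$ we use the doubling step of Fon-Der-Flaass [4]. We include its proof.

Suppose that a Boolean solution of type $(N,c,t)$ exists, with $1\le t<c<N$. Let $C\subseteq Q_{N-t}$ be the corresponding set. It induces a regular bipartite graph of positive degree $c-t$, which has a perfect matching $\mathcal M$. Let $e(x)$ be the matching edge at $x\in C$.

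For $z\in\mathbb F_2$, let $w^i(z)\in\mathbb F_2^{\mathcal M}$ have entry 1 on the matching edges of direction $i$, and entry $z$ on all others. Let $\mathbf 1$ be the all-one vector. Put
$$T'=(t+1)\delta_{(0,0)}+(t-1)\delta_{(0,\mathbf 1)}+\sum_{i,z}\delta_{(e_i,w^i(z))},\qquad f'(x,w)=[x\in C,\ w_{e(x)}=0].$$

Each neighbour of $x$ that lies in $C$ and is not matched to $x$ contributes 1 to $(T'*f')(x,w)$. So the value is $c$ when $x\notin C$. When $x\in C$ and $e=e(x)$, the value is
$$(c-t-1)+2[w_e=1]+(t+1)[w_e=0]+(t-1)[w_e=1]=c .$$
We obtain a Boolean solution of type $(2N,c,t+1)$.

Start with $T\equiv1$ and any $c$ points in $\mathbb F_2^r$, where $c<2^r\le2c$. After $c-1$ steps we have $t=c$ and $N\le c\,2^c$. For $c<512^2$ this is absorbed into $K$.

### Large $c$

Now let $c\ge512^2$.

**Step 1: a starting solution.** On $G_0=\mathbb F_2^{2016}$ let $T_0=32\delta_0+\sum_i\delta_{e_i}$. Proposition 5 with $j=11$, together with Lemma 1, gives sets $C',C''\subseteq G_0$ with
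$$T_0*1_{C'}\equiv512,\qquad T_0*1_{C''}\equiv513 .$$
The number $c$ is a nonnegative integer combination of 512 and 513. Taking the corresponding numbers of copies of $C'$ and $C''$, we get a list $x_1,\dots,x_k\in G_0$, with repetitions allowed, such that
$$\sum_sT_0(x+x_s)=c\quad\text{for all }x\in G_0 .$$
Summing over $x$ gives $k=2^{2005}c$.

Let $D$ be a power of 2 with $k\le D<2k$, and choose distinct $b_1,\dots,b_k\in\mathbb F_D$. On $G=G_0\times\mathbb F_D^2$ put
$$T_1(x,y,z)=T_0(x),\qquad p_s=(x_s,b_s,b_s^3).$$
For an unordered pair $e=\{r,s\}$ of distinct indices, put $v_e=p_r+p_s$ and $m_e=T_1(v_e)$.

The vectors $v_e$ are nonzero and pairwise distinct. Indeed, $b_r+b_s\neq0$ and $b_r^3+b_s^3$ determine $b_rb_s$, and hence the set $\{b_r,b_s\}$. We have
$$\sum_sT_1(x+p_s)=c\quad(x\in G),\qquad\sum_{s\ne r}m_{\{r,s\}}=c-32\quad(1\le r\le k).\tag{2}$$
Put $X=\sum_em_e=k(c-32)/2$. Then $X\ge k\ge c$.

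**Step 2: one variable for each pair.** Let $F$ be a field of characteristic 2 whose order $M$ satisfies $X^{1.1}\le M<2X^{1.1}$. Choose distinct $a_1,\dots,a_k\in F$. Define linear forms on $F^3$, and lines in $F^3$, by
$$\theta_{\{r,s\}}(w)=w_0+(a_r+a_s)w_1+a_ra_sw_2,\qquad\Lambda_r=F\cdot(a_r^2,a_r,1).$$
These forms are the values of a symmetric bilinear form, as in Blom's key-distribution scheme [3]. Since $\theta_{\{r,s\}}(a^2,a,1)=(a+a_r)(a+a_s)$, we have
$$\theta_e\text{ vanishes on }\Lambda_r\text{ if }r\in e,\qquad\theta_e:\Lambda_r\to F\text{ is bijective if }r\notin e.\tag{3}$$

For every pair $e$ choose elements $y_{e,1},\dots,y_{e,m_e}\in F\setminus\{0\}$ so that
$$\text{every }w\in F^3\text{ satisfies at most 32 of the }X\text{ equations }\theta_e(w)=y_{e,i}.\tag{4}$$
Such a choice exists. If the $y_{e,i}$ are chosen independently and uniformly, then (4) fails with probability at most
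$$M^3\binom X{33}\Big(\frac2M\Big)^{33}\le\frac{2^{33}}{33!}\cdot\frac{X^{33}}{M^{30}}<1 .$$

Define $d_e:F\to\mathbb Z$ by $d_e=m_e\delta_0-\sum_i\delta_{y_{e,i}}$. It has sum zero, and $d_e\le d_e(0)=m_e$.

**Step 3: the new function $T$.** On $G\times F^3$ put
$$T(v,w)=T_1(v)+\sum_e\big([v=0]-[v=v_e]\big)\,d_e(\theta_e(w)).$$
This function is nonnegative:

- For $v=0$ it equals $32+\sum_ed_e(\theta_e(w))$, which is nonnegative by (4).
- For $v=v_e$ it equals $m_e-d_e(\theta_e(w))\ge0$, because the $v_e$ are distinct and nonzero.
- For every other $v$ it equals $T_1(v)$.

Moreover $T(0,0)=32+X\ge c$. The total of $T$ is $N=2048\,D^2M^3$, a power of 2.

Let $L_r=\{0\}\times\Lambda_r$ and $A_r=\{p_r\}\times\Lambda_r$. By (3), the pairs not containing $r$ contribute nothing to $T*1_{A_r}$. Therefore
$$(T*1_{A_r})(x,w)=M\Big(T_1(x+p_r)+\sum_{s\ne r}\big([x=p_r]-[x=p_s]\big)\,d_{\{r,s\}}\big(\theta_{\{r,s\}}(w)\big)\Big).\tag{5}$$

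We check the hypotheses of Lemma 3 with $P=M$.

1. Every value of (5) is divisible by $M$.
2. When (5) is summed over $r$, the terms for $(r,s)$ and $(s,r)$ cancel. By (2) the sum is $Mc$.
3. Evaluating (5) at $(p_r,0)$ and using (2) gives $T(L_r)=M(32+c-32)=Mc$. We already know that $T(0,0)\ge c$.

Lemma 3 yields a Boolean solution of type $(N,c,c)$. Since $D=O(c)$ and $M=O(c^{2.2})$, we have $N=O(c^{8.6})$. This proves Proposition 6 and Theorem A. ∎

## 5. Arbitrary finite fields: proof of Theorem C

In Section 4 each variable was shared by two indices. Over $\mathbb F_q$ we share each variable among $q$ indices.

Replacing $u$ by $qu$, we may assume that $u\ge q$. Let $\mathcal J$ be the family of $q$-element subsets of $\{1,\dots,u\}$, and put $\gamma=1/\binom{u-2}{q-2}$.

For $J\in\mathcal J$, let $W_J\subseteq\mathbb F_q^u$ be the space of vectors supported on $J$ with coordinate sum zero. Choose a linear form $\beta_J$ on $\mathbb F_q^u$ whose values $\beta_J(e_s)$, $s\in J$, run through $\mathbb F_q$. Put
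$$h_J(v)=[v\in W_J]\,\big(q[\beta_J(v)=0]-1\big).$$
For any $x$, either all or none of the vectors $x-e_s$ with $s\in J$ lie in $W_J$, and $\beta_J$ vanishes on exactly one of them. Hence
$$\sum_{s\in J}h_J(x-e_s)=0.\tag{6}$$

Let $\Theta$ be a space of order $M>u^2$. Define $d:\Theta\to\mathbb Q$ by $d(0)=1$ and $d(z)=-1/(M-1)$ for $z\ne0$, so that $d$ has sum zero. On $V=\mathbb F_q^u\times\Theta^{\mathcal J}$ define the invariant function
$$\widetilde T(v,w)=1+\gamma\sum_{J\in\mathcal J}h_J(v)\,d(w_J).$$

This function is nonnegative. A nonzero $v\in W_J$ has at least two nonzero coordinates, so a nonzero $v$ lies in at most $1/\gamma$ of the spaces $W_J$. Each term $h_J(v)d(w_J)$ is at least $-1$, which settles the case $v\neq0$. For $v=0$ we have
$$\widetilde T(0,w)\ge1-\frac{u(u-1)}{q(M-1)}\ge0,\qquad\widetilde T(0,0)=1+\frac{u(u-1)}q\ge u .$$

For $1\le s\le u$ let
$$L_s=\{(0,w):w_J=0\text{ for all }J\ni s\},\qquad A_s=(e_s,0)+L_s .$$
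The spaces $L_s$ have a common order $P$. Since $d$ has sum zero,
$$(\widetilde T*1_{A_s})(x,w)=P\Big(1+\gamma\sum_{J\ni s}h_J(x-e_s)\,d(w_J)\Big).\tag{7}$$
By (6), these functions add up to $Pu$. Evaluating (7) at $(e_s,0)$ gives
$$\widetilde T(L_s)=P\Big(1+\gamma\binom{u-1}{q-1}(q-1)\Big)=Pu .$$

Put $\nu=(M-1)/\gamma$. Multiplication by $\nu$ clears the denominators of $\widetilde T$ and of the bracket in (7). So $T=\nu\widetilde T$ satisfies the hypotheses of Lemma 3, with $c=\nu u$ and $N=\nu|V|$.

By Lemmas 3 and 1, some $H(n,q)$ has an equitable 2-partition with $a=0$ whose first cell has density $c/N=u/|V|$. This cell attains (1). Lemma 2(a) divides the density by any further power of $q$ and keeps $a=0$. ∎

## 6. Correlation immunity over $q$ symbols: proof of Theorem D

**Upper bound.** Let $C\subseteq\mathbb Z_q^n$ have strength $\sigma$ and density $\rho$, with $q\rho\notin\mathbb Z$. Put $\kappa=(\sigma+1)/n$. The function $1_C-\rho$ is a combination of characters of weight at least $\kappa n$, and its mean square is $\rho(1-\rho)\le1/4$.

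Let $r$ be the largest integer with $q^r\rho\notin\mathbb Z$. Then $1\le r<n$, and the fractional part $\eta$ of $q^r\rho$ is a nonzero multiple of $1/q$.

Let $Y$ be the number of points of $C$ in a uniformly random $r$-dimensional face. Its mean is $q^r\rho$. A character contributes to $Y$ only if its support avoids the $r$ free coordinates, which happens with probability at most $(1-\kappa)^r$. By Parseval's identity,
$$\operatorname{Var}Y\le\tfrac14\,q^{2r}(1-\kappa)^r .$$

On the other hand, $Y$ is an integer, so $\mathbb E\,(Y-m)(Y-m-1)\ge0$ for $m=\lfloor q^r\rho\rfloor$. This gives
$$\operatorname{Var}Y\ge\eta(1-\eta)\ge(q-1)/q^2 .$$

Thus $\big(q^2(1-\kappa)\big)^r\ge4(q-1)/q^2$. The right side is at most 1, so $q^2(1-\kappa)\ge4(q-1)/q^2$, as required.

**Lower bound.** View $\mathbb F_q^2$ as a $q\times q$ board with rows $x$ and columns $y$, ordered arbitrarily. Split its boundary, in pinwheel fashion, into two horizontal and two vertical strips. Each strip has $q-1$ cells, exactly one of which is a corner. For each strip choose a map $\pi$ from $\mathbb F_q$ to the strip that takes the corner twice and every other cell once.

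Define a Boolean function $f$ on $\mathbb F_q^4$ by setting $f(x,y,\theta,\theta')=1$ exactly in the following cases:

- $(x,y)$ is one of the $q-2$ interior cells of the main diagonal;
- $(x,y)=\pi(\theta)$ for one of the horizontal strips;
- $(x,y)=\pi(\theta')$ for one of the vertical strips.

Let $\varphi(x,y)$ be the average of $f$ over $\theta,\theta'$. It equals $2/q$ at the corners, $1/q$ on the rest of the boundary, 1 on the interior diagonal, and 0 elsewhere. All its row and column sums are $1+2/q$. We can write
$$f=\varphi(x,y)+g(x,y,\theta)+g'(x,y,\theta'),$$
where $g$ sums to zero over $y$ and over $\theta$, and $g'$ sums to zero over $x$ and over $\theta'$.

Let $L$ be the sum of the indicators of the $2q+1$ lines spanned by
$$(1,0,\alpha,0),\quad(0,1,0,\alpha)\quad(\alpha\in\mathbb F_q),\qquad\text{and}\qquad(0,0,1,1).$$
In $L*g$, the first family contributes $qg$ and the other lines contribute zero. Likewise $L*g'=qg'$. Also $L*\varphi=2(q+2)+q\varphi$.

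Hence $T=L-q\delta_0$ and $f$ form a Boolean solution of type $(2q^2,\,2(q+2),\,q+1)$. By Lemma 1 we obtain an orthogonal array in $H(2q+1,q)$ of strength $2q-1$ and density $(q+2)/q^2$. For $q\ge3$ this density is not a multiple of $1/q$. Therefore $\kappa_q\ge2q/(2q+1)$. ∎

## 7. What remains open

The constant $K$ obtained here is very large. Theorem A therefore does not decide small cases, such as $(b,c)=(25,7)$ in $Q_{25}$. We also do not decide the cases $(23,9)$ and $(17,15)$ in $Q_{24}$, which lie on the correlation-immunity bound.

Three general questions remain:

1. Is $\tau_2(b,c)=c$ for all admissible pairs with $b/c$ larger than an absolute constant?
2. Can the logarithmic factor in Theorem B be removed?
3. What is the order of $1-\kappa_q$? For prime powers, Theorem D places it between $q^{-3}$ and $q^{-1}$.
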